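\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\varepsilon}
\newcommand{\se}{\mathsf e}
\newcommand{\st}{\mathsf t}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A sharp attainment result for nematic elastomers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nematic elastomers, convex integration, $h$-principle, rigidity}
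\subjclass[2020]{74G65, 74B20, 76A15, 35R70}

\begin{document}

\begin{abstract}
We study stress-free deformations of an ideally soft nematic elastomer in three dimensions. For every volume preserving $C^1$ datum whose gradient stays strictly inside the relaxed zero-energy set, we construct minimizers of class $C^1$ with the same boundary values. Their energy density vanishes everywhere and their director is continuous. As in the Nash--Kuiper theorem, they approximate the datum uniformly. We also prove that, for such data, no minimizer is of class $C^{1,\alpha}_{loc}$ for any $\alpha>0$. The main step in this second result is that a stress-free state with H\"older continuous gradient is of class $C^{1,1}_{loc}$, with a universal estimate.
\end{abstract}

\maketitle

\section{Introduction}

A nematic elastomer is a cross-linked polymer network carrying rod-like molecules. In the nematic phase the rods share a local direction, the director, along which the network lengthens. In the ideal material the director rotates freely, so a sample can change shape substantially without developing stress. In the theory of Bladon, Terentjev and Warner \cite{BTW} the energy density, minimized over the director $\nu$, is
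\[
W(F):=\frac c2\min_{\nu\in S^2}\big[\tr(L_\nu^{-1}FF^T)-3\big],\qquad
L_\nu:=\se_3^2\,\nu\otimes\nu+\se_1^2(I-\nu\otimes\nu),
\]
on the set $\Sigma$ of $3{\times}3$ matrices with determinant one, and $+\infty$ elsewhere. Here $c>0$, $0<\se_1<\se_3$ and $\se_1^2\se_3=1$. Let $\lambda_1\le\lambda_2\le\lambda_3$ denote the singular values and put $\se_2:=\se_1$. Then $W\ge0$, and $W$ vanishes exactly on
\begin{equation}\label{K}
K:=\{F\in\Sigma:\lambda_i(F)=\se_i,\ i=1,2,3\}.
\end{equation}
Only the set $K$ matters below, so our results apply equally to the Ogden-type densities of \cite{ADD}. That paper allows any triple $0<\se_1\le\se_2\le\se_3$ with $\se_1\se_2\se_3=1$ and $\se_1<\se_3$. We do the same, and we call $\se_1=\se_2$ the \emph{nematic case}.

DeSimone and Dolzmann \cite{DD} showed that the relaxed energy vanishes on the much larger set $\{F\in\Sigma:\se_1\le\lambda_1,\ \lambda_3\le\se_3\}$. The deformations in this set are usually explained by stripe domains, across whose walls the director jumps. Agostiniani, Dal Maso and DeSimone \cite{ADD} proved that, if $v$ is piecewise affine and Lipschitz or of class $C^{1,\alpha}(\overline\Om)$, and if
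\begin{equation}\label{adm}
\det\na v=1\ \text{ in }\Om,\qquad \inf_\Om\lambda_1(\na v)>\se_1,\qquad \sup_\Om\lambda_3(\na v)<\se_3,
\end{equation}
then $I(y):=\int_\Om W(\na y)\,dx$ has Lipschitz minimizers with $y=v$ on $\pa\Om$ and $I(y)=0$. Their proof uses the convex integration theory of M\"uller and \v Sver\'ak \cite{MS}. It introduces jumps of the gradient at infinitely many scales.

How regular such minimizers can be has since been studied for several models. For crystalline wells, convex integration solutions with some fractional Sobolev regularity of the gradient, well below continuity, were obtained in \cite{RZZ,DR}. For nematic elastomers, explicit singular planar states appear in \cite{ADD,CDRZZ}. Regular maps with constant principal stretches have been studied in the plane by Gevirtz \cite{Ge}, for three distinct stretches by DeTurck and Yang \cite{DY}, and in the nematic case by Rotem and Aharoni \cite{RA}, who show that smooth directors are severely constrained. To our knowledge it has remained open whether the softness of the material requires a discontinuous director.

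In this paper we answer this question and determine the regularity of minimizers in the H\"older scale. By a \emph{zero-energy state} we mean a map $y\in C^1(\Om;\R^3)$ with $\na y\in K$ at every point. In the nematic case the director of such a map, read off from $\na y\na y^T=L_\nu$, is a continuous line field. Our results give the following statement.

\medskip
\noindent\emph{Consider the nematic case. Let $\Om\subset\R^3$ be a bounded Lipschitz domain and let $v\in C^1(\overline\Om;\R^3)$ satisfy \eqref{adm}. Among the maps equal to $v$ on $\pa\Om$, the functional $I$ has minimizers in $C^1(\Om;\R^3)$ arbitrarily close to $v$ in the uniform norm. It has no minimizer in $C^{1,\alpha}_{loc}(\Om;\R^3)$, for any $\alpha>0$.}
\medskip

The first assertion is contained in Theorem \ref{flex}. The minimizers have the form $v\circ\Psi$, where $\Psi$ is a volume preserving diffeomorphism of $\Om$. The theorem also covers general wells when the singular values of $\na v$ stay apart. The second assertion follows from Theorem \ref{nonatt}. It rests on Theorem \ref{reg}, according to which every zero-energy state of class $C^{1,\alpha}_{loc}$ satisfies
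\[
|\na^2y(x)|\le\frac{C}{\dist(x,\pa\Om)}
\]
with $C$ depending only on the material.

Theorem \ref{flex} is an analogue of the theorem of Nash and Kuiper \cite{Na,Ku} on $C^1$ isometric embeddings. The two problems differ in two respects. First, flexibility for isometric embeddings persists for small H\"older exponents \cite{CDS}, while here it is lost for all of them. Second, the corrugations of Kuiper and Gromov \cite{Gr} are not available. They move the gradient along a curve of admissible matrices that agree on a fixed plane, and in the nematic case at most two matrices of $K$ agree on a given plane. We use instead two crossing shear waves and a smaller correction built from their products. Together they raise the anisotropy of the gradient at every point, including the points where both waves vanish.

Several ingredients have precedents. Chen, Vasseur and Yu \cite{CVY} used waves of two families to construct continuous solutions of certain $2{\times}2$ conservation laws, under a smallness assumption on the genuine nonlinearity. A sum of two one-dimensional profiles and a product is also the seed of the smooth counterexample to the Carath\'eodory conjecture announced by Alp\"oge, who credits J.-P.~Smith; see \cite{AU}. Gluing plane waves with frozen phases is a device of De Lellis and Sz\'ekelyhidi \cite{DS}. In the rigidity part we compare a curve with displaced copies of it, in the spirit of Dafermos' treatment of continuous solutions of scalar balance laws \cite{Da}. For smooth directors, the two identities of Lemma \ref{ident} are among the compatibility equations of \cite{RA}.

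The paper is arranged as follows. Section \ref{s2} describes the basic oscillation. Section \ref{s3} contains the construction of $C^1$ minimizers, and Section \ref{s4} the regularity and non-attainment theorems. The planar approximation theorem used in Section \ref{s3} is proved in Section \ref{s5}.

\section{An explicit oscillation}\label{s2}

The norm $|\cdot|$ of a matrix is the Euclidean one. Let $A$ be an invertible operator on a Euclidean plane, with singular values $\sigma_1\ge\sigma_2$. We measure its anisotropy by $\rho(A):=\log(\sigma_1/\sigma_2)$. Then
\begin{equation}\label{rho}
\rho(A^{-1})=\rho(A),\qquad \rho(AB)\le\rho(A)+\rho(B),\qquad \cosh\rho(A)=\frac{|A|^2}{2|\det A|}.
\end{equation}
Fix $A=\diag(\sigma_1,\sigma_2)$ with $\sigma_1>\sigma_2>0$ and $\sigma_1^2+\sigma_2^2=1$. For $p,q\in\R$ define
\begin{equation}\label{d}
d:=\frac1{2(\sigma_1^2-\sigma_2^2)}\Big[2\Big(p^2-\frac12\Big)\Big(q^2-\frac12\Big)-\frac{pq}{\sigma_1\sigma_2}\Big].
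\end{equation}

\begin{lemma}\label{cell}
Let $0\le a\le\vartheta\le1$. Let $\Xi(t)$, $t\in[0,1]$, be a continuous family of $2{\times}2$ matrices with
\[
\Xi_{12}=a\Big(\frac p{\sigma_1}+O(\vartheta)\Big),\quad
\Xi_{21}=a\Big(\frac q{\sigma_2}+O(\vartheta)\Big),\quad
\Xi_{11}=-\Xi_{22}=a^2\big(d+O(\vartheta)\big).
\]
Let $G$ be the value at $t=1$ of the solution of $\dot Y=\Xi Y$, $Y(0)=I$. Then $\det G=1$, $G=I+O(a)$, and
\begin{equation}\label{gain}
|AG|^2=1+a^2\Big(\frac12+2p^2q^2+O(\vartheta)\Big).
\end{equation}
The constants are uniform while $p$, $q$, $1/\sigma_2$ and $1/(\sigma_1-\sigma_2)$ remain bounded.
\end{lemma}

\begin{proof}
The determinant is one because $\tr\Xi=0$. We have $G=I+\int_0^1\Xi(t)\,dt+\int_0^1\!\int_0^t\Xi(t)\Xi(s)\,ds\,dt+O(a^3)$. Hence $G_{12}=ap/\sigma_1+O(a\vartheta)$ and $G_{21}=aq/\sigma_2+O(a\vartheta)$, while the diagonal entries are $1\pm a^2d+a^2pq/(2\sigma_1\sigma_2)+O(a^2\vartheta)$. It follows that
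\[
|AG|^2=1+a^2\Big[p^2+q^2+\frac{pq}{\sigma_1\sigma_2}+2(\sigma_1^2-\sigma_2^2)d+O(\vartheta)\Big],
\]
and \eqref{d} gives \eqref{gain}.
\end{proof}

To see how the lemma is used, consider the stream function
\[
\psi=\frac a{k^2}\Big[\frac{\cos kx_1}{\sigma_2}-\frac{\cos kx_2}{\sigma_1}\Big]
+\frac{a^2}{2k^2(\sigma_1^2-\sigma_2^2)}\Big[\frac{\sin2kx_1\sin2kx_2}8-\frac{\sin kx_1\sin kx_2}{\sigma_1\sigma_2}\Big].
\]
Let $\Phi$ be the time-one flow of $X=(\pa_2\psi,-\pa_1\psi)$. Along the trajectory from $x$, the matrix $\na X$ has the form required in Lemma \ref{cell}, with $p=\cos kx_2$, $q=\cos kx_1$ and $\vartheta=a$. So for small $a$ the area preserving map $\Phi$ satisfies $\rho(A\na\Phi)>\rho(A)$ \emph{everywhere}.

The two shears alone would gain nothing where $p=q=0$. The second bracket transfers part of the gain to those points. It can be produced by a stream function because every frequency in $d$ is oblique to both axes.

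\section{Convex integration with continuous gradients}\label{s3}

In this section $\Om$ is any bounded open subset of $\R^3$. A \emph{gauge} is a continuous positive function on $\Om$. A \emph{relabelling} is a $C^1$ diffeomorphism $\Phi$ of $\Om$ onto itself with $\det\na\Phi=1$.

\begin{theorem}\label{flex}
Let $v\in C^1(\Om;\R^3)$ satisfy \eqref{adm}. Assume either that $\se_1=\se_2$, or that
\begin{equation}\label{sep}
\inf_\Om\big(\lambda_{i+1}(\na v)-\lambda_i(\na v)\big)>0,\qquad i=1,2.
\end{equation}
Then for every gauge $\eta$ there is a relabelling $\Psi$ such that $|\Psi(x)-x|\le\eta(x)$ and $y:=v\circ\Psi$ is a zero-energy state.
\end{theorem}

We may always assume that $\eta\le\frac12\dist(\cdot,\pa\Om)$. Then $|y-v|\le\se_3\eta$. In particular, if $v$ is continuous on $\overline\Om$, so is $y$, and $y=v$ on $\pa\Om$. The two maps have the same image, and $y$ is injective if $v$ is.

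\subsection{Realizable fields}

The following notion separates the algebra of the construction from the approximation errors.

\begin{defi}
A uniformly bounded class $\mathcal G$ of continuous fields $G:\Om\to\Sigma$ is \emph{realizable} if, for every $\ep>0$ and every gauge $\eta$, there exist $G\in\mathcal G$ and a relabelling $\Phi$ with
\[
|\Phi(x)-x|<\eta(x),\qquad |\na\Phi(x)-G(x)|<\ep\qquad\text{for all }x\in\Om.
\]
\end{defi}

\begin{lemma}\label{comp}
Let $\mathcal G$ be realizable.
\begin{itemize}
\item[(i)] If $y\in C^1(\Om;\R^3)$ has bounded gradient, then for every $\ep>0$ and every gauge $\eta$ there are $G\in\mathcal G$ and a relabelling $\Phi$ with $|\Phi(x)-x|<\eta(x)$ and $|\na(y\circ\Phi)-\na y\,G|<\ep$.
\item[(ii)] If to each $G\in\mathcal G$ there corresponds a realizable class $\mathcal G_G$, and these classes have a common bound, then $\{GG':G\in\mathcal G,\ G'\in\mathcal G_G\}$ is realizable.
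\end{itemize}
\end{lemma}

\begin{proof}
Given a continuous map $f$ on $\Om$ and a gauge $\eta$, there is a gauge $\eta'$ such that $|x'-x|<\eta'(x)$ implies $x'\in\Om$ and $|f(x')-f(x)|<\eta(x)$. Applying this to $f=\na y$, we get (i) from the chain rule. For (ii), first choose $G$ and $\Phi$. Then apply (i) to the map $\Phi$ and the class $\mathcal G_G$, with a gauge so small that the composition stays close to $\Phi$.
\end{proof}

Let $\Pi(x)\subset\R^3$ be a continuous field of two-dimensional subspaces. We do not assume that it is integrable or orientable. We write $SL(\Pi)$ for the set of continuous fields $G:\Om\to\Sigma$ such that $G(x)$ maps $\Pi(x)$ onto itself and is the identity on $\Pi(x)^\perp$. In expressions such as $\rho(AG)$, the field $G$ is restricted to $\Pi$.

\begin{theorem}\label{planar}
Let $A(x)$ be a continuous field of invertible operators on $\Pi(x)$. Let $R$ be a continuous function and $M>1$ a constant with $\rho(A)\le R\le M$ in $\Om$.
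\begin{itemize}
\item[(a)] If $\rho(A)\ge1/M$ in $\Om$, then the class of all $G\in SL(\Pi)$ with
\[
\rho(AG)=R,\qquad |G-I|\le C_M\sqrt{R-\rho(A)}
\]
is realizable, where $C_M$ depends only on $M$.
\item[(b)] If $\Pi$ contains a continuous line field and $\inf_\Om(R-\rho(A))>0$, then the class of all $G\in SL(\Pi)$ with $\rho(AG)=R$ is realizable.
\end{itemize}
\end{theorem}

The proof is given in Section \ref{s5}. Part (a) makes the gradients converge uniformly. Part (b) removes the points where two singular values coincide, which in general cannot be done by a small perturbation of the gradient.

\subsection{Data with distinct singular values}

\begin{proof}[Proof of Theorem \ref{flex} under assumption \eqref{sep}]
Write $l(F):=(\log\lambda_i(F))_{i=1}^3$ and $\mathsf l:=(\log\se_i)_{i=1}^3$. The components of each of these vectors add up to zero.

Let $F:\Om\to\Sigma$ be bounded and continuous, with distinct singular values. Let $i<k$, suppose that $\inf(l_k(F)-l_i(F))>0$, and let $s\ge0$ be bounded and continuous. Let $\Pi$ be spanned by the $i$-th and $k$-th eigenvectors of $F^TF$. Apply Theorem \ref{planar}(a) with $A=(F^TF)^{1/2}|_\Pi$ and $R=\rho(A)+2s$. We obtain a realizable class of fields $G$ with $|G-I|\le C\sqrt s$. The singular values of $FG$ are those of $F$, with $\lambda_i$ and $\lambda_k$ replaced by $e^{-s}\lambda_i$ and $e^s\lambda_k$. We call this the \emph{$(i,k)$-move of size $s$}.

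Set $l^j(x):=\mathsf l+2^{-j}\big(l(\na v(x))-\mathsf l\big)$ for $j\ge0$. By \eqref{adm} and \eqref{sep} there is $c>0$ such that, for all $j$ and $x$:
\begin{itemize}
\item $l_1^j-l_1^{j+1}$, $l_3^{j+1}-l_3^j$, $l_2^j-l_1^j$ and $l_3^j-l_2^j$ are at least $c2^{-j}$;
\item $l^j_{i+1}-l^j_i\ge c$ whenever $\se_i<\se_{i+1}$;
\item $l_2^j-l_2^{j+1}\ge c2^{-j}$ if $\se_1=\se_2$, and $l_2^{j+1}-l_2^j\ge c2^{-j}$ if $\se_2=\se_3$.
\end{itemize}
Starting from the identity $\Psi_0$, we construct relabellings $\Psi_j$ such that $y_j:=v\circ\Psi_j$ satisfies
\begin{equation}\label{ind}
|l(\na y_j)-l^j|\le\frac c42^{-j},\qquad
|\na y_{j+1}-\na y_j|\le C2^{-j/2},\qquad
|\Psi_{j+1}-\Psi_j|\le2^{-j-1}\eta,
\end{equation}
with $C$ independent of $j$.

Given $y_j$, put $s_1:=l_1(\na y_j)-l_1^{j+1}$ and $s_3:=l_3^{j+1}-l_3(\na y_j)$. Both lie in $(0,C2^{-j}]$. Starting from $F=\na y_j$, perform in this order
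\begin{itemize}
\item the $(1,3)$-move of size $\min\{s_1,s_3\}$,
\item the $(1,2)$-move of size $(s_1-s_3)^+$,
\item the $(2,3)$-move of size $(s_3-s_1)^+$.
\end{itemize}
The first move widens both gaps between the singular values. At each point at most one of the other two moves has nonzero size, and the final value of $l$ is $l^{j+1}$. So the singular values remain distinct throughout.

Observe that $s_3-s_1=l_2(\na y_j)-l_2^{j+1}$. If $\se_1=\se_2$ this is positive, and we omit the second move. If $\se_2=\se_3$ it is negative, and we omit the third. In every move that remains, the gap $l_k-l_i$ is bounded below independently of $j$. Hence so is $1/M$ in Theorem \ref{planar}(a).

By Lemma \ref{comp}(ii), we have a realizable class of fields $G$ with $l(\na y_jG)=l^{j+1}$ and $|G-I|\le C2^{-j/2}$. Choose $\Phi$ by Lemma \ref{comp}(i), with small enough tolerances. Then $\Psi_{j+1}:=\Psi_j\circ\Phi$ satisfies \eqref{ind}.

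By \eqref{ind}, the maps $\Psi_j$ converge uniformly to a map $\Psi$ with $|\Psi(x)-x|\le\eta(x)\le\frac12\dist(x,\pa\Om)$. The gradients $\na y_j$ converge uniformly to a field with values in $K$. Thus $\na\Psi_j=(\na v\circ\Psi_j)^{-1}\na y_j$ converges locally uniformly. It follows that $\Psi\in C^1$, $\det\na\Psi=1$ and $\na(v\circ\Psi)\in K$ everywhere. Finally, the segment from the identity to $\Psi$ is a proper homotopy of maps of $\Om$ into itself. So $\Psi$ has degree one at every point of $\Om$. Since its Jacobian is positive, it is bijective.
\end{proof}

\subsection{The nematic case}

\begin{proof}[Proof of Theorem \ref{flex} when $\se_1=\se_2$]
Put $F:=\na v$ and fix $\mu$ with $\se_1<\mu<\inf\lambda_1(F)$. We shall find $\mu'$ with
\[
\mu<\mu'<\frac1{\mu\mu'}
\]
and a realizable class of fields $G$ for which $FG$ has these three numbers as its singular values at every point. This is enough. Indeed $1/(\mu\mu')<\se_1^{-2}=\se_3$, so Lemma \ref{comp}(i) gives a relabelling $\Phi$, within any gauge of the identity, such that $v\circ\Phi$ satisfies \eqref{adm} and \eqref{sep}. The case already proved then applies to $v\circ\Phi$.

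Below, $c$ denotes positive constants that depend only on $\mu$ and on the bounds in \eqref{adm}. With respect to $\R^3=\R^2\times\R$, write
\[
B:=\mu^2(F^TF)^{-1}=\begin{pmatrix}B'&b\\ b^T&B_{33}\end{pmatrix},\qquad
S:=B'+\frac{b\otimes b}{1-B_{33}}.
\]
We have $cI\le B\le(1-c)I$. Since $I-S$ is a Schur complement of $I-B$, also $cI\le S\le(1-c)I$. Hence $A:=S^{-1/2}$ is bounded and its singular values exceed $1+c$. Therefore $R:=\log\det A$ satisfies $R\ge\rho(A)+c$.

Apply Theorem \ref{planar}(b) with the constant plane $\Pi=e_3^\perp$. We get a realizable class of fields $G_1=\diag(G',1)$ such that $AG'$ has singular values $1$ and $\det A$. For $F_1:=FG_1$ we compute
\begin{equation}\label{schur}
G_1\big(I-\mu^2(F_1^TF_1)^{-1}\big)G_1^T=G_1G_1^T-B=E\,\diag(G'G'^T-S,\,1-B_{33})\,E^T,
\end{equation}
where
\[
E:=\begin{pmatrix}I&-b/(1-B_{33})\\0&1\end{pmatrix},\qquad
G'G'^T-S=S^{1/2}\big((AG')(AG')^T-I\big)S^{1/2}.
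\]
So $I-\mu^2(F_1^TF_1)^{-1}$ is congruent to $\diag(0,(\det A)^2-1,1-B_{33})$, through matrices that are uniformly bounded together with their inverses. Consequently
\[
\lambda_1(F_1)=\mu,\qquad \lambda_2(F_1)\ge\mu+c_1,
\]
with $c_1>0$ independent of $G_1$.

The first eigenspace of $F_1^TF_1$ is thus a continuous line field. It is nowhere parallel to $e_3$, because $G_1^Te_3=e_3$ and the $(3,3)$ entry of \eqref{schur} is $1-B_{33}>0$. Its orthogonal complement $\Pi_1$ therefore contains the continuous line field $\Pi_1\cap e_3^\perp$.

Set $\mu':=\mu+c_1/2$, $A_1:=(F_1^TF_1)^{1/2}|_{\Pi_1}$ and $R_1:=-\log(\mu\mu'^2)$. Since $\det A_1=1/\mu$, we have
\[
R_1-\rho(A_1)=2\log\big(\lambda_2(F_1)/\mu'\big)\ge c .
\]
In particular $R_1>0$, that is, $\mu'<1/(\mu\mu')$. A second application of Theorem \ref{planar}(b) gives a realizable class of fields $G_2\in SL(\Pi_1)$ such that $F_1G_2$ has singular values $\mu$, $\mu'$, $1/(\mu\mu')$. By Lemma \ref{comp}(ii), the products $G_1G_2$ form the required class.
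\end{proof}

\section{H\"older continuous directors}\label{s4}

Throughout this section $\se_1=\se_2$.

\begin{theorem}\label{reg}
Let $\Om\subset\R^3$ be open and let $y\in C^{1,\alpha}_{loc}(\Om;\R^3)$ be a zero-energy state, for some $\alpha>0$. Then $y\in C^{1,1}_{loc}(\Om;\R^3)$ and
\[
|\na^2y(x)|\le\frac C{\dist(x,\pa\Om)}\qquad\text{for a.e. }x\in\Om,
\]
where $C$ depends only on $\se_3/\se_1$. In particular, $y$ is affine if $\Om=\R^3$.
\end{theorem}

\begin{theorem}\label{nonatt}
Let $\Om\subset\R^3$ be a bounded Lipschitz domain and let $v$ be of class $C^1$ in a neighbourhood of $\overline\Om$. Suppose that for some $\alpha>0$ there is a zero-energy state $y\in C^{1,\alpha}_{loc}(\Om;\R^3)\cap C(\overline\Om;\R^3)$ with $y=v$ on $\pa\Om$. Then $\lambda_1(\na v)\le\se_1$ on $\pa\Om$. In particular, no such state exists if $v$ satisfies \eqref{adm}.
\end{theorem}

We divide $y$ and $v$ by $\se_1$, and set $\Lambda:=\se_3/\se_1>1$ and $\kappa:=\Lambda^2-1$. On every ball the field $F:=\na y$ then satisfies
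\begin{equation}\label{metric}
F^TF=I+\kappa\,n\otimes n,\qquad \det F=\Lambda,
\end{equation}
where $n$ is a unit vector field as regular as $F$. The director is $\nu:=Fn/\Lambda$. We call a vector \emph{horizontal} at $x$ if it is orthogonal to $n(x)$. The matrix $F$ maps $n^\perp$ isometrically onto $\nu^\perp$, and $|\xi|\le|F\xi|\le\Lambda|\xi|$ for all $\xi$.

\emph{Adapted coordinates} at a point are obtained by rigid motions of domain and target, after which the point is the origin, $y(0)=0$, $n(0)=e_3$ and $F(0)=\diag(1,1,\Lambda)$. In these coordinates we write
\[
x=(x',x_3),\qquad y=(x'+u,\ \Lambda x_3+h),\qquad n=(m,n_3).
\]
We denote by $\na'$ the gradient in $x'$, and by $e'(u)$ the symmetric part of $\na'u$. The blocks of \eqref{metric} read
\begin{align}
2e'(u)&=\kappa\,m\otimes m-\na'u^T\na'u-\na'h\otimes\na'h,\label{b1}\\
\pa_3u+\Lambda\na'h&=\kappa\,n_3m-\na'u^T\pa_3u-\pa_3h\,\na'h,\label{b2}\\
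2\Lambda\,\pa_3h&=-\kappa|m|^2-|\pa_3u|^2-(\pa_3h)^2.\label{b3}
\end{align}

We need two facts about planar vector fields. Let $D_r$ be the disc $\{|x'|<r,\ x_3=0\}$ and let $J$ be the rotation by $\pi/2$. Korn's inequality in $L^4$ and Morrey's embedding give, for $V\in C^1(\overline{D_r};\R^2)$,
\begin{equation}\label{korn}
\min_{a\in\R^2,\,w\in\R}\ \sup_{D_r}|V-a-wJx'|\le Cr\sup_{D_r}|e'(V)|.
\end{equation}
Next, let $\varphi\in C_c^\infty(D_r)$ and let $M=S+wJ$ with $S$ symmetric. Integration by parts gives
\begin{equation}\label{test}
\int e'(V):\cof\na'^2\varphi=0,\qquad
\int(Mx'\otimes Mx'):\cof\na'^2\varphi=(6w^2-2\det S)\int\varphi .
\end{equation}

\subsection{Interior regularity}

Write $\delta^2_\zeta y(x):=y(x+\zeta)+y(x-\zeta)-2y(x)$, and let $B_r$ be the ball of radius $r$ about the origin.

\begin{prop}\label{boot}
Let $0<\alpha<1$ and $\beta:=\min\{1,\alpha+\alpha^2/4\}$. If $y\in C^{1,\alpha}(\overline{B_8};\R^3)$ satisfies \eqref{metric}, then there is $\ell_0>0$ such that
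\[
|\delta^2_\zeta y(x)|\le C|\zeta|^{1+\beta}\qquad\text{for }x\in B_1,\ |\zeta|\le\ell_0.
\]
The constant $C$ depends only on $\Lambda$ and $\beta$.
\end{prop}

\begin{proof}
Constants in $O(\cdot)$ may depend on $y$ and $\alpha$, but not on the base point. We write $f\lesssim g$ if $f\le Cg$, with $C=C(\Lambda,\beta)$, as soon as the length scale is below a threshold independent of the base point. Thus $O(\ell^\gamma)\lesssim\ell^{\gamma'}$ whenever $\gamma>\gamma'$. Note that $\alpha<\beta<\alpha+\alpha^2/2$.

For $|\zeta|,|\zeta'|=O(\ell)$ we have
\begin{equation}\label{tilt}
\delta_\zeta^2y=O(\ell^{1+\alpha}),\qquad \delta^2_\zeta y-\delta^2_{\zeta'}y=O(\ell^\alpha|\zeta-\zeta'|).
\end{equation}
In adapted coordinates $\na u$, $\na h$ and $m$ are $O(\ell^\alpha)$ on $B_\ell$. By \eqref{b1} and \eqref{b3}, $e'(u)$ and $\pa_3h$ are $O(\ell^{2\alpha})$ there. Using \eqref{korn} for the first of these, we get for $|\zeta|\le\ell$
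\begin{align}
(I-\nu\otimes\nu)\,\delta^2_\zeta y&=O(\ell^{1+2\alpha})\quad\text{if }\zeta\perp n,\label{hh}\\
\nu\cdot\delta^2_\zeta y&=O(\ell^{1+2\alpha})\quad\text{if }\zeta\parallel n.\label{vv}
\end{align}
The remaining components are estimated in Steps 1 and 3, by integration along curves.

Given $\ell$, set $\tau:=\ell^{1+\alpha/2}$ and $s_*:=\ell^{1-\beta}\le1$. Then
\begin{equation}\label{exp}
\ell\tau^{\alpha-1}\to0,\qquad \tau^{2\alpha}+\tau^{\alpha-1}\ell^{1+2\alpha}=O(\ell^{2\alpha+\alpha^2})\lesssim\ell^{2\beta}.
\end{equation}
Let $n_\tau$ and $\nu_\tau$ be the mollifications of $n$ and $\nu$ at scale $\tau$, normalized to unit length. They differ from $n$ and $\nu$ by $O(\tau^\alpha)$, and their gradients are $O(\tau^{\alpha-1})$.

In both steps we construct $C^1$ functions $\st,D:[0,s_*]\to\R^3$ with
\begin{equation}\label{tD}
D(s_*)=0,\qquad \st\cdot\dot D\lesssim\ell^{2\beta},\qquad \dot\st\cdot D=O(\tau^{\alpha-1}\ell^{1+2\alpha}).
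\end{equation}
The second condition is only an upper bound. Integrating $(\st\cdot D)\dot{\ }$ and using \eqref{exp}, we then obtain
\begin{equation}\label{tD2}
-\st(0)\cdot D(0)\lesssim s_*\ell^{2\beta}=\ell^{1+\beta}.
\end{equation}

\smallskip
\noindent{\bf Step 1.} \emph{If $x\in B_6$, $\zeta\perp n(x)$ and $|\zeta|=\ell$, then $|\delta^2_\zeta y(x)|\lesssim\ell^{1+\beta}$.}

Solve $\dot c=n_\tau(c)$ with $c(0)=x$. Choose a unit vector $\xi(0)\perp\dot c(0)$ with $\xi(0)=\zeta/\ell+O(\tau^\alpha)$, and solve $\dot\xi=-(\xi\cdot\ddot c)\dot c$. Then $|\xi|=1$ and $\xi\perp\dot c$. Set
\[
z:=\ell(1-s/s_*)\xi,\qquad c_\pm:=c\pm z,\qquad \st:=\nu_\tau(c),\qquad D:=y(c_+)+y(c_-)-2y(c).
\]
We have $\dot c_\pm=(1\pm p)\dot c\mp\ell^\beta\xi$ with $p=O(\ell\tau^{\alpha-1})$. So $|\dot c_+|+|\dot c_-|\le2+2\ell^{2\beta}$.

The unit vectors $\dot c$ and $\st$ are within $O(\tau^\alpha)$ of $n(c)$ and $\nu(c)$. Since $Fn=\Lambda\nu$ and $Fn^\perp=\nu^\perp$, this gives $\st\cdot F(c)\dot c\ge\Lambda-O(\tau^{2\alpha})$. Therefore
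\[
\st\cdot\dot D\le\Lambda(|\dot c_+|+|\dot c_-|)-2\,\st\cdot F(c)\dot c\lesssim\ell^{2\beta}.
\]
The vector $z$ is within $O(\ell\tau^\alpha)$ of a horizontal vector at $c$. By \eqref{tilt} and \eqref{hh}, $D$ is within $O(\ell^{1+2\alpha})$ of a multiple of $\st$. As $\dot\st\perp\st$ and $\dot\st=O(\tau^{\alpha-1})$, this proves \eqref{tD}.

Now \eqref{tD2} and \eqref{tilt} give $-\nu\cdot\delta^2_\zeta y(x)\lesssim\ell^{1+\beta}$. Replacing $(n,\nu)$ by $(-n,-\nu)$ gives the opposite bound. Together with \eqref{hh}, this proves the claim.

\smallskip
\noindent{\bf Step 2.} \emph{If $x\in B_5$, $|\zeta|\le r$ and $\zeta\cdot n(x)=O(r^{1+\alpha})$, then}
\begin{equation}\label{hor}
|F(x+\zeta)-F(x)|+|\nu(x+\zeta)-\nu(x)|\lesssim r^\beta.
\end{equation}

Since $r^{\alpha(1+\alpha)}=o(r^\beta)$, we may assume that $\zeta\perp n(x)$. It is enough to estimate $F$. We use adapted coordinates at $x$.

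Let $x'\in D_{2r}$, and let $\zeta\perp e_3$ with $|\zeta|\le2r$. Projecting $\zeta$ onto $n(x')^\perp$ and using Step 1 and \eqref{tilt}, we find
\[
|\delta^2_\zeta y(x')|\lesssim|\zeta|^{1+\beta}+O(r^\alpha|\zeta|^{1+\alpha}).
\]
We insert this bound in the telescoping identity
\[
y(x'+\zeta)-y(x')-F(x')\zeta=\sum_{j\ge1}2^{j-1}\,\delta^2_{2^{-j}\zeta}\,y(x'+2^{-j}\zeta).
\]
Taking $x'=0$ gives $|u|+|h|\lesssim r^{1+\beta}$ on $D_{2r}$. Taking $x'\in D_r$ and $|\zeta|=r$ then gives
\begin{equation}\label{tang}
|\na'u|+|\na'h|\lesssim r^\beta\qquad\text{on }D_r.
\end{equation}

To estimate $\pa_3u$, put $t:=r^{1+\alpha}$ and $V:=(u(\cdot,t)-u(\cdot,0))/t$. On $D_r$ we have $V=\pa_3u+O(t^\alpha)$. By \eqref{b1}, also $e'(V)=O(r^\alpha t^{\alpha-1})=O(t^\alpha/r)$. Since $t^\alpha=o(r^\beta)$ and $\pa_3u(0)=0$, inequality \eqref{korn} provides $w\in\R$ with
\[
|\pa_3u-wJx'|\lesssim r^\beta\qquad\text{on }D_r.
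\]
By \eqref{b2} and \eqref{tang}, we get $|\kappa m-wJx'|\lesssim r^\beta$ on $D_r$. Then \eqref{b1} yields
\[
|2\kappa\,e'(u)-w^2Jx'\otimes Jx'|\lesssim|w|r^{1+\beta}+r^{2\beta}\qquad\text{on }D_r.
\]
Apply \eqref{test} with $\varphi=\varphi_0(\cdot/r)$, where $\varphi_0\in C_c^\infty(D_1)$ is fixed and has integral one. We obtain $w^2r^2\lesssim|w|r^{1+\beta}+r^{2\beta}$, and hence $|w|r\lesssim r^\beta$. Thus $|\pa_3u|\lesssim r^\beta$ on $D_r$. Together with \eqref{tang} and $\pa_3h=O(r^{2\alpha})$, this proves \eqref{hor}.

\smallskip
\noindent{\bf Step 3.} \emph{If $x\in B_3$, then $|\delta^2_{\ell n(x)}y(x)|\lesssim\ell^{1+\beta}$.}

Fix a unit vector $\xi_0\perp n(x)$. On $[-\ell,s_*+\ell]$ solve
\[
\dot c=\st,\qquad \dot\st=-\big(\st\cdot\na n_\tau(c)\,\st\big)\,n_\tau(c),\qquad c(0)=x,
\]
where $\st(0)=\xi_0+O(\tau^\alpha)$ is a unit vector orthogonal to $n_\tau(x)$. Then $\st\perp n_\tau(c)$ and $|\st|=1$ for all $s$. By \eqref{metric}, the curve $\gamma:=y\circ c$ satisfies $|\dot\gamma|^2=1+O(\tau^{2\alpha})$.

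For $|s-s'|\le\ell$ we have $(c(s')-c(s))\cdot n(c(s))=O(\ell^{1+\alpha})$, so Step 2 applies to these two points. Hence the average $\bar\nu(s)$ of $\nu\circ c$ over $[s-\ell,s+\ell]$ satisfies
\[
|\bar\nu-\nu(c)|\lesssim\ell^\beta,\qquad |\dot{\bar\nu}|\lesssim\ell^{\beta-1}.
\]
So $z:=\Lambda\ell(1-s/s_*)\bar\nu$ satisfies $|\dot z|\lesssim\ell^\beta$.

The map $y$ is invertible on balls of a fixed radius. Let $c_\pm(s)$ be the point near $c(s)$ with $y(c_\pm)=\gamma\pm z$, and put $D:=c_++c_--2c$. Then $D(s_*)=0$. Since $F^{-1}$ does not increase lengths,
\[
\st\cdot\dot D\le|\dot\gamma+\dot z|+|\dot\gamma-\dot z|-2\le2\sqrt{|\dot\gamma|^2+|\dot z|^2}-2\lesssim\ell^{2\beta}.
\]
Let $p:=\ell(1-s/s_*)n(c)$. Then $c_\pm=c\pm p+O(\ell^{1+\alpha})$, and therefore
\[
y(c_\pm)=y(c\pm p)+F(c)(c_\pm-c\mp p)+O(\ell^{1+2\alpha}).
\]
Adding the two equalities gives
\begin{equation}\label{FD}
F(c)D=-\delta^2_py(c)+O(\ell^{1+2\alpha}).
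\end{equation}
In particular $D=O(\ell^{1+\alpha})$. Since $F^T\nu=\Lambda n$, \eqref{FD} and \eqref{vv} show that $n(c)\cdot D=O(\ell^{1+2\alpha})$. The same bound follows for $n_\tau(c)\cdot D$. As $\dot\st$ is parallel to $n_\tau(c)$, we have proved \eqref{tD}.

Since $F^TF\xi_0=\xi_0$ at $x$, \eqref{tD2} and \eqref{FD} give $F(x)\xi_0\cdot\delta^2_{\ell n(x)}y(x)\lesssim\ell^{1+\beta}$. The vector $F(x)\xi_0$ is an arbitrary unit vector orthogonal to $\nu(x)$. So the claim follows from \eqref{vv}.

\smallskip
\noindent{\bf Step 4.} Let $x\in B_1$ and $|\zeta|=\ell$. Write $\zeta=\zeta'+tn$ with $n=n(x)$ and $\zeta'\perp n$. Then
\[
\delta^2_\zeta y(x)-\delta^2_{\zeta'}y(x)-\delta^2_{tn}y(x)
=\sum_\pm\pm\int_0^t\big[F(x\pm sn\pm\zeta')-F(x\pm sn)\big]n\,ds.
\]
By Step 2 the right-hand side has norm $\lesssim\ell^{1+\beta}$. Steps 1 and 3 now complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reg}]
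We may assume that $\alpha<1$. If $\beta<1$, then Proposition \ref{boot} and the characterization of H\"older spaces by second differences \cite[Chapter V, \S4]{St} give $y\in C^{1,\beta}_{loc}$. After finitely many repetitions we reach an exponent $\alpha<1$ for which $\beta=1$. Then the proposition gives $|\na^2y|\le C(\Lambda)$ a.e.\ in $B_1$. The estimate follows by applying this to $x\mapsto y(x_0+rx)/r$, for any $r<\dist(x_0,\pa\Om)/8$.
\end{proof}

\begin{remark}
Theorem \ref{reg} is false when $\se_1<\se_2<\se_3$. Let $b:\R\to\R^2$ be any continuous function with $|b|^2=(\se_3^2-\se_2^2)(\se_2^2-\se_1^2)/\se_2^2$. Then $y(x)=\big(\se_2x'+\int_0^{x_3}b,\ \se_2^{-2}x_3\big)$ is a zero-energy state.
\end{remark}

\subsection{Boundary values}

Let $y\in C^{1,1}_{loc}$ satisfy \eqref{metric}. At a point where $F$ is differentiable, write in adapted coordinates $\na'm(0)=S+wJ$, with $S$ symmetric. Put $\sigma:=\divv n=\tr S$. The quantities $\det S$ and $w^2$ do not depend on the choice of adapted coordinates. Let $P:=I-n\otimes n$, and let $\na_PF$ denote the horizontal gradient $\big(\sum_kP_{jk}\pa_kF\big)_{j=1}^3$.

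\begin{lemma}\label{ident}
We have $\det S=3\Lambda^2w^2$ a.e., and $\divv(\sigma n)=4\Lambda^2w^2$ in the sense of distributions. Moreover, $|\na_PF|\le C(\Lambda)|\sigma|$ a.e.
\end{lemma}

\begin{proof}
Differentiate \eqref{b1}--\eqref{b3} at the origin. This gives $\na e'(u)=0$, $\na\pa_3h=0$ and $\na(\pa_3u+\Lambda\na'h)=\kappa\na m$. The first equality implies that $\na'^2u=0$ and that $\pa_3\na'u$ is skew. Hence, at the origin,
\begin{equation}\label{second}
\na'^2u=0,\quad \na\pa_3h=0,\quad \na'^2h=\frac\kappa\Lambda S,\quad \na'\pa_3u=\kappa wJ,\quad \pa_3^2u=\kappa\,\pa_3m.
\end{equation}
With $M:=S+wJ$, equation \eqref{b1} on the plane $x_3=0$ becomes
\[
2e'(u)=\kappa\,Mx'\otimes Mx'-\frac{\kappa^2}{\Lambda^2}Sx'\otimes Sx'+o(|x'|^2).
\]
Apply \eqref{test} with $\varphi=\varphi_0(\cdot/r)$ and let $r\to0$. We get $\kappa(6w^2-2\det S)+2\kappa^2\Lambda^{-2}\det S=0$, which is the first identity. It implies $|S|^2=\sigma^2-2\det S\le\sigma^2$ and $3\Lambda^2w^2\le\sigma^2/4$. The bound on $\na_PF$ then follows from \eqref{second}.

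Every Lipschitz vector field $X$ satisfies
\[
\divv\big(X\divv X-(\na X)X\big)=(\divv X)^2-\tr\big((\na X)^2\big).
\]
For $X=n$, with $b:=(\na n)n$, this reads
\begin{equation}\label{ref}
\divv(\sigma n-b)=2\det S+2w^2=(6\Lambda^2+2)w^2.
\end{equation}
Next take $X=\nu\circ y^{-1}$, where $y^{-1}$ is a local inverse. By \eqref{second} and $\nu=Fn/\Lambda$, the horizontal block of $\na X$ in adapted coordinates is $S/\Lambda+\Lambda wJ$. In the same way $(\na X)X=Fb$ at the corresponding point. Since $\det F$ is constant, $(\divv Y)\circ y=\divv\big(F^{-1}(Y\circ y)\big)$ for bounded fields $Y$, in the sense of distributions. Therefore
\begin{equation}\label{def}
\divv(\Lambda^{-2}\sigma n-b)=2\Lambda^{-2}\det S+2\Lambda^2w^2=(6+2\Lambda^2)w^2.
\end{equation}
Subtracting \eqref{def} from \eqref{ref} gives the second identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonatt}]
By Theorem \ref{reg}, $y\in C^{1,1}_{loc}$. We first show that
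\begin{equation}\label{L1}
\int_\Om|\na_PF|\,dx<\infty.
\end{equation}
By Lemma \ref{ident}, $n\cdot\na\sigma=4\Lambda^2w^2-\sigma^2$ on every ball compactly contained in $\Om$. Since $n$ is Lipschitz there and $\sigma$ is bounded, the chain rule holds for this equation \cite[Lemma II.1]{DL}. For $\phi(t):=t/\sqrt{t^2+\delta^2}$ we have $\phi'\ge0$ and $t^2\phi'(t)\le\delta$. Thus
\[
\divv(\phi(\sigma)n)=\phi'(\sigma)(4\Lambda^2w^2-\sigma^2)+\phi(\sigma)\sigma\ge\phi(\sigma)\sigma-\delta.
\]
Letting $\delta\to0$, we obtain $\divv((\sgn\sigma)n)\ge|\sigma|$. The field $(\sgn\sigma)n$ does not depend on the local orientation of $n$, so this inequality holds in all of $\Om$. Hence
\[
\int_\Om\psi|\sigma|\,dx\le\int_\Om|\na\psi|\,dx\qquad\text{for all }0\le\psi\in C_c^\infty(\Om).
\]
As $\Om$ is Lipschitz, we can let $\psi\to1$ while the right-hand side stays bounded. So $\sigma\in L^1(\Om)$, and \eqref{L1} follows from Lemma \ref{ident}.

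At $\mathcal H^2$-almost every $x_0\in\pa\Om$ the boundary has a tangent plane and, by \eqref{L1} and \cite[\S2.4.3]{EG},
\begin{equation}\label{dens}
r^{-2}\int_{\Om\cap B(x_0,r)}|\na_PF|\,dx\to0\qquad\text{as }r\to0.
\end{equation}
Fix such a point, and put $A:=\na v(x_0)$ and $y_r(x):=(y(x_0+rx)-v(x_0))/r$. The domains of the maps $y_r$ converge to an open half-space $H$.

The gradients of $y$ and $v$ are bounded and the two maps agree on $\pa\Om$. So $|y-v|\le C\dist(\cdot,\pa\Om)$. By Theorem \ref{reg}, a subsequence of $y_r$ converges in $C^1_{loc}(H)$, and weakly$^*$ in $W^{2,\infty}_{loc}(H)$, to a map $y_0$ that satisfies \eqref{metric} and
\begin{equation}\label{lim}
|y_0(x)-Ax|\le C\dist(x,\pa H).
\end{equation}
Let $F_0$ and $P_0$ be the fields associated with $y_0$. The projections converge locally uniformly, so \eqref{dens} gives $\na_{P_0}F_0=0$ a.e.

Take $x\in H$ and a unit vector $\xi$ that is horizontal at $x$ and parallel to $\pa H$. The field $P_0\xi$ is locally Lipschitz, and the derivative of $F_0$ along it vanishes a.e. Its local flow is bi-Lipschitz, so $F_0$ is constant on almost every trajectory. By continuity, $F_0$ is constant on every trajectory.

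On the trajectory through $x$ we therefore have $P_0\xi=\xi$. Hence this trajectory is the whole line $x+\R\xi$, and $y_0(x+t\xi)=y_0(x)+tF_0(x)\xi$ for all $t$. By \eqref{lim}, $A\xi=F_0(x)\xi$, so $|A\xi|=1$. In the original normalization this says that $\lambda_1(\na v(x_0))\le\se_1$. The points $x_0$ are dense in $\pa\Om$, and the theorem follows.
\end{proof}

\section{Appendix}\label{s5}

Here we prove Theorem \ref{planar}. We first adapt the oscillation of Section \ref{s2} to a variable plane and a variable operator. Iterating it gives part (a), and a deformation argument then gives part (b).

\begin{lemma}\label{step}
For every $M>1$ there is $C_M\ge1$ with the following property. Let $\Pi$ and $A$ be as in Theorem \ref{planar}, with $1/M\le\rho(A)\le M$, and let $a:\Om\to[0,1/C_M]$ be continuous. Then the class of all $G\in SL(\Pi)$ with
\[
|G-I|\le C_Ma,\qquad a^2\le\rho(AG)-\rho(A)\le C_Ma^2
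\]
is realizable.
\end{lemma}

\begin{proof}
All constants, including those in $O(\cdot)$, depend only on $M$. Replacing $A$ by a positive multiple of $(A^TA)^{1/2}$, we may assume that
\[
A=\sigma_1f_1\otimes f_1+\sigma_2f_2\otimes f_2,\qquad \sigma_1>\sigma_2>0,\qquad \sigma_1^2+\sigma_2^2=1.
\]
The orthonormal vectors $f_1,f_2$ are determined up to sign and can be chosen continuously on balls. Let $f_3:=f_1\times f_2$. By \eqref{rho}, $\cosh\rho(AG)=|AG|^2\cosh\rho(A)$. So, after multiplying $a$ by a constant, it suffices to show that for $a\le a_0(M)$ the class of all $G\in SL(\Pi)$ with
\begin{equation}\label{goal}
|G-I|\le Ca,\qquad 1+a^2/4\le|AG|^2\le1+Ca^2
\end{equation}
is realizable. Fix $\ep>0$ and a gauge $\eta$. Let $\omega>0$ be small and $k$ large.

\smallskip
\noindent\emph{Localization.} Choose a $\frac1{10}$-Lipschitz gauge $r\le\frac1{10}\min\{\eta,\dist(\cdot,\pa\Om)\}$ such that $a$, $\sigma_i$ and $f_i$ oscillate by less than $\omega$ on each ball $B(x,4r(x))$. Take a maximal family of disjoint balls $B(x_j,r_j/10)$, where $r_j:=r(x_j)$.

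The balls $B(x_j,r_j/2)$ cover $\Om$. The balls $B_j:=B(x_j,r_j)$ form a locally finite family. Each of them meets at most a universal number of the others, and intersecting balls have radii whose ratio is at most $11/9$. We can therefore choose $\chi_j\in C_c^\infty(B_j)$ with
\[
\sum_j\chi_j^2=1,\qquad |\na\chi_j|\le C/r_j,\qquad |\na^2\chi_j|\le C/r_j^2 .
\]
We can also choose positive integers $N_j$, bounded by a universal constant, which are different for any two intersecting balls. Put $k_j:=4^{N_j}k/r_j$. For two different intersecting balls, one of the two frequencies is at least twice the other.

\smallskip
\noindent\emph{The two shears.} For each $j$ fix a choice $f_1^j,f_2^j$ of the vectors $f_1(x_j),f_2(x_j)$. Given a local continuous choice of $f_1,f_2$, let $s_j=\pm1$ be such that $f_1^j\otimes f_2^j=s_jf_1\otimes f_2+O(\omega)$ on $B_j$. Set
\[
p:=\sum_js_j\chi_j\cos(k_jf_2^j\cdot x),\qquad q:=\sum_js_j\chi_j\cos(k_jf_1^j\cdot x).
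\]
These functions are bounded, and their gradients are $O(k/r)$. A different local choice multiplies $p$, $q$ and $f_1\otimes f_2$ by the same sign. So the function $d$ of \eqref{d} and the field
\[
Z:=\frac p{\sigma_1}f_1\otimes f_2+\frac q{\sigma_2}f_2\otimes f_1
\]
are well defined on $\Om$. Define $X':=\sum_j\curl(\psi_j\,f_1^j\times f_2^j)$, where
\[
\psi_j:=\frac{a(x_j)}{k_j^2}\,\chi_j\Big[\frac{\cos(k_jf_1^j\cdot x)}{\sigma_2(x_j)}-\frac{\cos(k_jf_2^j\cdot x)}{\sigma_1(x_j)}\Big].
\]
A derivative falling on a cut-off function rather than on a phase gains a factor $O(1/k)$. Hence $\na X'=aZ+O(\omega+1/k)$.

\smallskip
\noindent\emph{The correction.} Since $\sum\chi_j^2=1$, the function $p^2-\frac12$ is the sum of the terms $\frac12\chi_j^2\cos(2k_jf_2^j\cdot x)$ and of the products with indices $j\ne j'$. Because neighbouring frequencies are separated, each of the resulting wave vectors has a component along $f_2$ of size comparable to $k/r$. Its other components are $O(\omega k/r)$. The same holds for $p$. It also holds for $q^2-\frac12$ and $q$, with $f_1$ in place of $f_2$. Expanding the products in \eqref{d}, we can write
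\[
d=\sum_\iota c_\iota\,\chi_\iota\cos(\xi^\iota\cdot x).
\]
This sum is locally finite, with a bounded number of nonzero terms at each point. Each $\chi_\iota$ is a product of two or four cut-off functions. On the support of $\chi_\iota$, the coefficient $c_\iota$ is continuous and bounded, and it oscillates by $O(\omega)$. There, for small $\omega$, the components $\xi_i^\iota:=\xi^\iota\cdot f_i$ of the constant vector $\xi^\iota$ satisfy
\[
\frac k{Cr}\le|\xi^\iota_1|,\,|\xi^\iota_2|\le\frac{Ck}r,\qquad \xi_3^\iota=O(\omega k/r).
\]
Pick a point $x_\iota$ in the support of $\chi_\iota$ and define
\[
X'':=-\sum_\iota\curl\Big[\Big(\frac{a^2c_\iota f_3}{\xi_1^\iota\xi_2^\iota}\Big)(x_\iota)\ \chi_\iota\cos(\xi^\iota\cdot x)\Big].
\]
Then $\na X''=a^2Z'+O(\omega+1/k)$, where
\[
Z':=\sum_\iota c_\iota\chi_\iota\cos(\xi^\iota\cdot x)\,
\frac{(\xi_2^\iota f_1-\xi_1^\iota f_2)\otimes(\xi_1^\iota f_1+\xi_2^\iota f_2)}{\xi_1^\iota\xi_2^\iota}.
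\]
This is a bounded continuous field of operators on $\Pi$, independent of the choice of signs. Its diagonal entries in the basis $f_1,f_2$ are $d$ and $-d$.

\smallskip
\noindent\emph{The flow.} The field $X:=X'+X''$ is smooth and divergence free, and $|X|\le C(a+\omega)r/k$. For large $k$ its flow $\Phi_t$ is complete in $\Om$, and it consists of relabellings. For $t\in[0,1]$,
\begin{equation}\label{disp}
|\Phi_t(x)-x|\le C(a(x)+\omega)\,r(x)/k<r(x)<\eta(x).
\end{equation}

Choose $f_1,f_2$ continuously on $B(x,r(x))$. Let $\mathsf Z_t$ and $\mathsf Z_t'$ be the matrices of $Z$ and $Z'$ at the point $\Phi_t(x)$, in the basis $f_1,f_2$ at that point. Let $\Xi_t(x)$ be the operator on $\Pi(x)$ whose matrix in the basis $f_1(x),f_2(x)$ is $a(x)\mathsf Z_t+a(x)^2\mathsf Z_t'$. Extend it by zero on $\Pi(x)^\perp$. It does not depend on the signs, it is continuous in $(t,x)$, and
\[
\na X(\Phi_t(x))=\Xi_t(x)+O(\omega+1/k).
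\]
Let $G(x)$ be the value at $t=1$ of the solution of $\dot Y=\Xi_t(x)Y$, $Y(0)=I$. Then $G\in SL(\Pi)$. The matrix $\na\Phi_t(x)$ solves the same problem with $\na X(\Phi_t(x))$ in place of $\Xi_t(x)$. By Gronwall's inequality, $|\na\Phi_1-G|\le C(\omega+1/k)$, which is less than $\ep$ for suitable $\omega$ and $k$.

Finally, by \eqref{disp}, the functions $p$, $q$, $\sigma_i$ and $d$ vary by $O(a(x)+\omega)$ along the trajectory. So Lemma \ref{cell} applies with $\vartheta=a(x)+\omega$. It gives \eqref{goal} when $a_0$ and $\omega$ are small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{planar}{\rm(a)}]
Let $C_M$ be the constant of Lemma \ref{step}, and put $\theta:=1/(MC_M^2)$. Start from $G_0:=I$. Given $G_i$, let $D_i:=R-\rho(AG_i)$. Apply the lemma to $AG_i$ with $a^2=\theta D_i$, and set $G_{i+1}:=G_iG'$ for a resulting field $G'$. By induction,
\[
0\le D_{i+1}\le(1-\theta)D_i,\qquad 1/M\le\rho(AG_{i+1})\le M,\qquad |G'-I|\le(1-\theta)^{i/2}\sqrt{D_0}.
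\]
The last bounds are summable and $D_0\le M$. Hence $|G_i-I|\le C\sqrt{D_0}$, with $C$ depending only on $M$. By Lemma \ref{comp}(ii), for each $i$ the fields $G_i$ so obtained form a realizable class.

Let $E_i\in SL(\Pi)$ have the eigenvalues $e^{D_i/2}$ and $e^{-D_i/2}$ on the eigenlines of $(AG_i)^T(AG_i)$ that belong to the larger and to the smaller eigenvalue, respectively. Then
\[
\rho(AG_iE_i)=R,\qquad |G_iE_i-G_i|\le C(1-\theta)^iD_0 .
\]
So $G_iE_i$ belongs to the class in (a), for a suitable constant. It is uniformly as close to $G_i$ as we wish when $i$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{planar}{\rm(b)}]
The idea is to start with an operator $HA$ that is anisotropic everywhere, and to deform $H$ to the identity in small steps. After each step, part (a) restores the anisotropy where it has become small.

Fix $\delta>0$ with $4\delta\le\inf(R-\rho(A))$. Let $Q$ be the symmetric operator on $\Pi$ with eigenvalue $e^\delta$ on the given line and $e^{-\delta}$ on the orthogonal line. Put
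\[
H:=\big((QA^{-1})^T(QA^{-1})\big)^{1/2}.
\]
Then $HA$ is $Q$ multiplied on the left by an orthogonal operator. Hence $\rho(HA)=2\delta$, and by \eqref{rho}, $\rho(H)\le\rho(A)+2\delta$. Choose an integer $N$ with $\rho(H)\le N\delta$ in $\Om$, and set $H_i:=H^{1-i/N}$.

For $i=0,\dots,N$ we construct a realizable class of fields $G_i\in SL(\Pi)$ with
\begin{equation}\label{hole}
\rho(H_iAG_i)\ge2\delta,\qquad \rho(AG_i)\le\rho(A)+4\delta .
\end{equation}
The second inequality keeps the fields $G_i$ uniformly bounded. For $i=0$ take $G_0=I$.

Given $G_i$, let $A':=H_{i+1}AG_i$. Since $\rho(H^{1/N})\le\delta$, we have $\delta\le\rho(A')\le2M+6\delta$. Apply part (a) to $A'$ with $R':=\max\{\rho(A'),2\delta\}$, and set $G_{i+1}:=G_iG'$ for a resulting field $G'$. The first inequality in \eqref{hole} then holds for $i+1$.

Where $\rho(A')\ge2\delta$ we have $G'=I$, so the second inequality is inherited from $G_i$. At the other points $\rho(H_{i+1}AG_{i+1})=2\delta$, and therefore
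\[
\rho(AG_{i+1})\le\rho(H_{i+1})+2\delta\le\rho(A)+4\delta.
\]
Lemma \ref{comp}(ii) completes the induction.

Since $H_N=I$, we arrive at $2\delta\le\rho(AG_N)\le R$. A last application of part (a), to $AG_N$ and $R$, together with Lemma \ref{comp}(ii), finishes the proof.
\end{proof}

\end{document}
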